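\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathscr A}
\newcommand{\La}{\Lambda}
\newcommand{\dd}{\mathrm d}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{A short proof of the stability criteria for regime-switching diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the criteria of Shao and Xi for
stability and instability in probability of regime-switching diffusion
processes, on finite and on countable state spaces. All of them follow from one
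discounted supermartingale, and the diffusion is allowed to degenerate. The
principal eigenvalue criterion is obtained by evaluating the bilinear form at
the constant function, which removes both assumptions on the eigenfunction. The
finite partition criterion is read off from the last row of its matrix.
\end{abstract}

\noindent AMS subject classification (2020): 60J27, 60J60, 93E15\\
\textbf{Keywords}: Regime-switching diffusions, Stability in probability,
Supermartingale, Principal eigenvalue

\section{Introduction}

A regime-switching diffusion process (\textbf{RSDP}) is a pair $(X_t,\La_t)$ in
which a jump process $(\La_t)$ selects the coefficients of a diffusion $(X_t)$.
Such processes model controlled systems and markets that undergo abrupt changes,
and their stability has been studied at length; see \cite{KZY,MY,YZ}. The basic
problem is to decide stability from the behavior in each fixed regime and from
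the switching rates.

Shao and Xi \cite{SX} measure every regime by a common test function $\rho$.
Their main result is that, under any one of three conditions, the origin is
asymptotically stable in probability if $\rho$ vanishes only there, and is
unstable in probability if $\rho$ blows up there. The conditions are an averaged
inequality for nonlinear systems \cite[Theorem 2.4]{SX}, an M-matrix condition
on a finite partition of the regimes \cite[Theorem 2.10]{SX}, and positivity of
a principal eigenvalue \cite[Theorem 3.2]{SX}. The last two have finite-state
versions \cite[Theorems 2.7 and 3.1]{SX}. The proofs rest on three Lyapunov
lemmas, which draw on \cite[Chapter 7]{YZ} and assume a nondegenerate noise. The
eigenvalue criterion also needs a minimizer, a variational derivation of its
equation, and a proof that it is positive.

The aim of this note is to prove all five theorems from It\^o's formula, the
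basic properties of nonnegative supermartingales, and the ergodic theorem for
Markov chains. There are three simplifications.
\begin{itemize}
\item One lemma gives stability, convergence and instability together. It uses
neither nondegeneracy nor the strong Markov property.
\item A positive principal eigenvalue forces the constants attached to the
regimes to have a negative mean, and this alone suffices. No eigenfunction is
needed.
\item The finite partition condition, as stated in \cite{SX}, forces these
constants to be uniformly negative, so $\rho$ is itself a Lyapunov function. We
also prove a version that admits unstable regimes.
\end{itemize}

The closest later works are \cite{HBY} and \cite{NY}. Hu, Bao and Yuan
\cite{HBY} obtain almost sure stability from global versions of such conditions.
They combine semimartingale convergence with Perron--Frobenius vectors,
eigenfunctions and finite partitions. Nguyen and Yin \cite[Theorems 3.1 and
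3.2]{NY} prove stability under a negative mean for countably many regimes. They
allow state-dependent switching, which our Theorem \ref{t-eig} does not. In
return they require bounded rates near the origin and bounded constants, together
with either strong ergodicity, used to solve a Poisson equation, or negative
constants for all large regimes, used in a Laplace transform argument. Our proof
needs none of these.

The ingredients of our lemma are classical. Supermartingale proofs of stability
go back to Kushner \cite{Ku} and Khasminskii \cite{Kh}, and a criterion close to
case (a) of the lemma is stated in \cite[Theorem 2.1]{NY}. Exponentials of
additive functionals of the chain are used in \cite{BGM,Sh}, and the ergodic
theorem is applied to almost sure stability in \cite{MYY,YB}. The functions $V$
in Theorems \ref{t-fred} and \ref{t-m} and in Proposition \ref{p-part} are those
of \cite{SX}; the use of the Fredholm alternative is older \cite{PP,KZY}.

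Section 2 contains the lemma and the criteria based on the Fredholm alternative
and on M-matrices. Section 3 treats the principal eigenvalue. The recurrence
results of \cite{SX} are not considered.

\section{Criteria from the Fredholm alternative and M-matrices}

Let $\M=\{1,\ldots,N\}$ with $2\le N\le\infty$. The process $(X_t,\La_t)$ on
$\R^d\times\M$ satisfies
\[
\dd X_t=b(X_t,\La_t)\,\dd t+\sigma(X_t,\La_t)\,\dd B_t,
\]
and $\La_t$ jumps from $i$ to $j\ne i$ at rate $q_{ij}(X_t)$. The matrices
$Q_x=(q_{ij}(x))$ are conservative and irreducible, and $q_i(x)=-q_{ii}(x)$. The
switching is \emph{state-independent} if $Q_x=Q$ for all $x$. As in \cite{SX},
the process is nonexplosive; in particular $(\La_t)$ has finitely many jumps in
bounded time. Its generator is
\[
\A V(x,i)=L^{(i)}V(\cdot,i)(x)+\sum_{j\ne i}q_{ij}(x)\big(V(x,j)-V(x,i)\big),
\]
where
$L^{(i)}=\frac12\sum_{k,l}(\sigma\sigma^*)_{kl}(x,i)\partial_k\partial_l
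+\sum_kb_k(x,i)\partial_k$. Throughout, $D$ is an open ball centered at $0$,
which we may shrink, and we assume:
\begin{itemize}
\item[(H)] There is $K$ such that $|b(x,i)|+\|\sigma(x,i)\|\le K|x|$ on
$D\times\M$, and $\sup_{x\in D}q_i(x)<\infty$ for each $i$.
\end{itemize}
This follows from the standing conditions (H2.1)--(H2.4) of \cite{SX}, under
which the coefficients vanish at $0$ and are locally Lipschitz uniformly in $i$.

Write $\p_{x,i}$ for the law of the process started at $(x,i)$. The origin is
\emph{stable in probability} if
$\lim_{x\to0}\p_{x,i}(\sup_t|X_t|>\varepsilon)=0$ for all $\varepsilon>0$ and
$i\in\M$, and \emph{unstable in probability} otherwise. It is
\emph{asymptotically stable in probability} if it is stable in probability and
$\lim_{x\to0}\p_{x,i}(X_t\to0)=1$ for all $i$.

We fix a nonnegative $\rho\in C^2(D\setminus\{0\})$ of one of two types:
\begin{itemize}
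\item[(S)] $\rho$ is continuous on $D$ and vanishes exactly at $0$;
\item[(U)] $\rho(x)\to\infty$ as $x\to0$.
\end{itemize}
After shrinking $D$, we have $\rho>0$ on $D\setminus\{0\}$ in both cases. Every
criterion has the same conclusion:
\begin{itemize}
\item[(C)] \emph{The origin is asymptotically stable in probability in case
{\rm(S)}, and unstable in probability in case {\rm(U)}.}
\end{itemize}

Besides It\^o's formula for $\A$, we use two textbook facts. First, a
nonnegative right-continuous supermartingale $Z$ with deterministic $Z_0$ has an
almost sure finite limit, and $\p(\sup_tZ_t\ge z)\le Z_0/z$ for $z>0$. Second,
if an irreducible nonexplosive Markov chain has an invariant probability $\pi$
and $\sum_i\pi_i|f_i|<\infty$, then
$t^{-1}\int_0^tf_{\La_s}\dd s\to\sum_i\pi_if_i$ almost surely, from every
initial state. (See \cite[Section 3.8]{No} for bounded $f$. In general this is
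Birkhoff's theorem for the stationary chain, since every $\pi_i$ is positive.)

\begin{lem}\label{key}
Let $V(x,i)$ be $C^2$ in $x$, and suppose that for some constant $C\ge1$
\[
C^{-1}\rho\le V\le C\rho,\qquad \A V\le\kappa V
\qquad\text{on }(D\setminus\{0\})\times\M .
\]
Then {\rm(C)} holds in each of the following cases.
\begin{itemize}
\item[\rm(a)] $\kappa=\kappa(x)$ is continuous and negative on $D\setminus\{0\}$.
\item[\rm(b)] The switching is state-independent with invariant probability
$\pi$, and $\kappa=\kappa_i$ is $\pi$-integrable with $\sum_i\pi_i\kappa_i<0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $r>0$ be less than the radius of $D$, let $0<|x|<r$, and put
$\tau=\inf\{t:|X_t|\ge r\}$. While $0<|X_t|\le r$, the It\^o process $\log|X_t|$
has bounded drift and diffusion coefficients by (H), so it cannot reach
$-\infty$ in finite time. Hence $X_{t\wedge\tau}\neq0$ for all $t$, and we can
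write
\begin{equation}\label{factor}
V(X_{t\wedge\tau},\La_{t\wedge\tau})=Z_t\,e^{A_t},\qquad
A_t=\int_0^{t\wedge\tau}\kappa(X_s,\La_s)\,\dd s .
\end{equation}
By It\^o's formula, $Z$ has drift $e^{-A_t}(\A V-\kappa V)\le0$ before $\tau$.
It is therefore a supermartingale when stopped at the first time that
$|X_{t\wedge\tau}|\le1/n$ or $\La_t>n$. These times increase to infinity and
$Z\ge0$, so $Z$ is a supermartingale by Fatou's lemma.

In case (a), $A$ is nonincreasing, and we put $S=0$. In case (b),
$\int_0^t\kappa_{\La_s}\dd s\to-\infty$ by the ergodic theorem, and we let $S$
be the supremum of this integral over $t\ge0$. In both cases $A_t$ converges in
$[-\infty,\infty)$, and $A_t\le S$, where $S$ is finite and its law does not
depend on $x$.

Consider a path with $\tau=\infty$. By \eqref{factor}, $V(X_t,\La_t)$ has a
finite limit $\ell$. If $\liminf_t|X_t|>0$, the path stays in a compact subset
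of $D\setminus\{0\}$. Then $A_t\to-\infty$, so $\ell=0$, which is impossible
because $\rho$ is bounded away from zero on that set. Hence $X_{t_n}\to0$ along
some sequence $t_n\to\infty$.

In case (U) this gives $\ell=\infty$, a contradiction. So $\tau<\infty$ almost
surely, however small $|x|$ is, and the origin is unstable in probability.

In case (S) it gives $\ell=0$. Thus $\rho(X_t)\to0$, and $X_t\to0$ almost surely
on $\{\tau=\infty\}$. On $\{\tau<\infty\}$, \eqref{factor} gives
$\rho_r:=\min_{|y|=r}\rho(y)\le Ce^S\sup_tZ_t$. Since $Z_0\le C\rho(x)$, for
every $u>0$ we have
\[
\p_{x,i}(\tau<\infty)\le\p_{x,i}(S>u)+C^2e^u\rho(x)/\rho_r .
\]
Letting $x\to0$ and then $u\to\infty$ shows that $\p_{x,i}(\tau<\infty)\to0$. As
$r$ is arbitrarily small, the origin is asymptotically stable in probability.
\end{proof}

\subsection{Finitely many regimes}

The regimes are described by one of the following conditions on
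$D\setminus\{0\}$, in which the $\beta_i$ are real numbers.
\begin{itemize}
\item[(A1)] For some positive $h\in C^2(D\setminus\{0\})$ and all $i$, we have
$L^{(i)}\rho\le\beta_ih$, and both $h/\rho$ and $L^{(i)}h/h$ tend to $0$ as
$x\to0$.
\item[(A2)] $L^{(i)}\rho\le\beta_i\rho$ for all $i$.
\end{itemize}

\begin{thm}[{\cite[Theorem 2.4]{SX}}]\label{t-fred}
Let $N<\infty$, and let the switching be state-independent with invariant
probability $\pi$. If {\rm(A1)} holds and $\sum_i\pi_i\beta_i<0$, then {\rm(C)}
holds.
\end{thm}

\begin{proof}
Put $c=-\sum_i\pi_i\beta_i>0$. The left kernel of $Q$ is spanned by $\pi$, so
every vector of $\pi$-mean zero lies in the range of $Q$. Choose $\xi$ with
$Q\xi(i)=-c-\beta_i$, and add a constant so that $\xi\ge0$. For
$V=\rho+\xi_ih$ and $D$ small enough, $\rho\le V\le2\rho$ and
\[
\A V\le\Big(-c+\xi_i\frac{L^{(i)}h}{h}\Big)h\le-\frac c2\,h\le-\frac{ch}{4\rho}\,V .
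\]
Lemma \ref{key}(a) applies.
\end{proof}

We write $\eta\gg0$ if all entries of $\eta$ are positive. A \emph{nonsingular
M-matrix} is a matrix $G=sI-P$, where $P$ has nonnegative entries and spectral
radius less than $s$. For such a matrix,
\begin{equation}\label{semi}
\text{there is }\eta\gg0\text{ with }G\eta\gg0 .
\end{equation}
Indeed, $\eta=\sum_{n\ge0}s^{-n-1}P^n\one$ satisfies $G\eta=\one$. This is the
only property of M-matrices that we use.

\begin{thm}[{\cite[Theorem 2.7]{SX}}]\label{t-m}
Let $N<\infty$, let the switching be state-independent, and assume {\rm(A2)}. If
$G=-(Q+\diag(\beta))$ is a nonsingular M-matrix, then {\rm(C)} holds.
\end{thm}

\begin{proof}
With $\eta$ from \eqref{semi}, the function $V=\eta_i\rho$ satisfies
$\A V\le-(G\eta)_i\rho$. Apply Lemma \ref{key}(a) with
$\kappa=-\min_i(G\eta)_i/\eta_i$.
\end{proof}

\subsection{Countably many regimes and state-dependent switching}

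Assume (A2), $M:=\sup_i\beta_i<\infty$ and $\sup_{x,i}q_i(x)<\infty$. For a
partition of $\M$ into nonempty sets $F_1,\ldots,F_m$, put
$\beta^F_k=\sup_{i\in F_k}\beta_i$ and
\[
q^F_{kl}=\sup_{x,\ i\in F_k}\sum_{j\in F_l}q_{ij}(x)\quad(l<k),\qquad
q^F_{kl}=\inf_{x,\ i\in F_k}\sum_{j\in F_l}q_{ij}(x)\quad(l>k).
\]
Let $q^F_{kk}=-\sum_{l\ne k}q^F_{kl}$, and let $H$ be the $m\times m$ matrix
with ones on and above the diagonal and zeros below it. Define
\[
G=-\big(Q^F+\diag(\beta^F)\big)H .
\]
In \cite{SX} the blocks are $F_k=\{i:t_{k-1}<\beta_i\le t_k\}$, where
$-\infty=t_0<\cdots<t_m=M$. We call such a partition \emph{increasing}; it has
$\beta^F_m=M$.

\begin{thm}[{\cite[Theorem 2.10]{SX}}]\label{t-part}
Let the partition be increasing. If $G$ is a nonsingular M-matrix, or merely
satisfies \eqref{semi}, then {\rm(C)} holds.
\end{thm}

\begin{proof}
Take $\eta$ from \eqref{semi}. The vector $\xi=H\eta$ has entries
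$\xi_k=\eta_k+\cdots+\eta_m$, so $\xi_1>\cdots>\xi_m>0$. The last row of
$G\eta\gg0$ reads
\[
M\xi_m<-\sum_{l<m}q^F_{ml}(\xi_l-\xi_m)\le0 .
\]
Hence $M<0$, and Lemma \ref{key}(a) applies with $V=\rho$ and $\kappa=M$.
\end{proof}

The proof shows that the hypothesis of Theorem \ref{t-part} never allows a
positive $\beta_i$. This comes only from the order of the blocks, and the
computation of \cite{SX} works for any order.

\begin{prop}\label{p-part}
For any partition $F_1,\ldots,F_m$, condition \eqref{semi} for $G$ implies
{\rm(C)}.
\end{prop}

\begin{proof}
With $\xi=H\eta$ as above, set $V(x,i)=\xi_k\rho(x)$ for $i\in F_k$. The
difference $\xi_l-\xi_k$ is positive for $l<k$ and negative for $l>k$. So for
$i\in F_k$,
\[
\A V(x,i)\le\Big(\beta^F_k\xi_k+\sum_{l\ne k}q^F_{kl}(\xi_l-\xi_k)\Big)\rho(x)
=-(G\eta)_k\,\rho(x).
\]
Apply Lemma \ref{key}(a) with $\kappa=-\min_k(G\eta)_k/\xi_k$.
\end{proof}

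For instance, $\beta^F=(\frac12,-2)$ and $q^F_{12}=q^F_{21}=1$ satisfy
\eqref{semi} with $\eta=(3,2)$. Here the less stable block comes first, so the
rates are bounded in the unfavorable direction, as in the comparison theorem of
\cite{Sh}.

The condition in \cite[Example 2.1]{SX} amounts to positivity of the leading
principal minors of $G$. That test characterizes nonsingular M-matrices only
among matrices with nonpositive off-diagonal entries. The next example shows
that it cannot replace the hypothesis of Theorem \ref{t-part}.

\begin{exam}
On $\M=\{1,2,\ldots\}$ let $q_{i,i+1}=q_{i+1,i}=i^{-2}$, with no other jumps.
Let $\dd X_t=\beta_{\La_t}X_t\,\dd t+\frac12X_t\,\dd B_t$ on $\R$, where
$\beta_1=-2$ and $\beta_i=\frac12$ for $i\ge2$. Conditions (H2.1)--(H2.4) of
\cite{SX} hold, and so does (A2) with $\rho=|x|$. For $F_1=\{1\}$ and
$F_2=\{2,3,\ldots\}$,
\[
G=\begin{pmatrix}3&2\\-1&-\frac12\end{pmatrix}
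\]
has leading minors $3$ and $\frac12$. But the invariant measures of the chain
are constant, so it is not positive recurrent, and the fraction of time spent at
$1$ tends to zero \cite[Theorem 3.8.1]{No}. Hence
$t^{-1}\log|X_t|\to\frac12-\frac18>0$ almost surely for every $X_0\ne0$, and the
origin is unstable.
\end{exam}

\section{The principal eigenvalue criterion}

Let $N\le\infty$, let the switching be state-independent with invariant
probability $\pi$, and assume (A2). The rates may be unbounded. For a fixed
$y\in D\setminus\{0\}$ we have $\beta_i\ge L^{(i)}\rho(y)/\rho(y)$, so
$(\beta_i)$ is bounded below by (H). Thus $\sum_i\pi_i\beta_if_i^2$ is well
defined in $(-\infty,\infty]$ for every $f\in L^2(\pi)$. When $\pi$ is
reversible, put
\[
\mathcal E(f)=\frac12\sum_{i,j}\pi_iq_{ij}(f_j-f_i)^2-\sum_i\pi_i\beta_if_i^2
\]
for those $f\in L^2(\pi)$ whose first sum is finite. The principal eigenvalue
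$\lambda_0$ is the infimum of $\mathcal E(f)$ over such $f$ with
$\sum_i\pi_if_i^2=1$.

\begin{thm}\label{t-eig}
If $\sum_i\pi_i\beta_i<0$, then {\rm(C)} holds. In particular, {\rm(C)} holds if
$\pi$ is reversible and $\lambda_0>0$.
\end{thm}

\begin{proof}
If $\sum_i\pi_i\beta_i<0$, then $(\beta_i)$ is $\pi$-integrable, and Lemma
\ref{key}(b) applies with $V=\rho$ and $\kappa_i=\beta_i$. If $\lambda_0>0$,
then $-\sum_i\pi_i\beta_i=\mathcal E(\one)\ge\lambda_0>0$.
\end{proof}

This contains \cite[Theorems 3.1 and 3.2]{SX}. The second of these assumes in
addition that $\lambda_0$ is attained at some $g$ and, for stability, that
$\liminf_ig_i\ne0$.

\begin{rem}
Under (H2.1) of \cite{SX}, the choice of domain for $\mathcal E$ plays no role.
That condition bounds $(q_i)$, and testing $\lambda_0>0$ on the indicator of
$\{i\}$ gives $\beta_i<q_i$. So $\mathcal E$ is a bounded form on $L^2(\pi)$.
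\end{rem}

\begin{rem}
The averaged condition is strictly weaker than $\lambda_0>0$. For two regimes
with $q_{12}=q_{21}=1$ and $\beta=(-4,2)$, the mean is $-1$, while
$\lambda_0\le q_2-\beta_2=-1$. The example in \cite[Section 4]{HBY} appears to
satisfy $\lambda_0>0$ without a negative mean. However, it takes the invariant
measure to be uniform, which is not the case for the $Q$-matrix given there.
\end{rem}

\begin{exam}
We revisit \cite[Example 3.1]{SX}. Let $0<u<v$, $q_{i,i+1}=ui$ for $i\ge1$, and
$q_{i,i-1}=vi$ for $i\ge2$. Consider
\[
\dd X_t=\theta_{\La_t}X_t\,\dd t+(X_t^2\wedge|X_t|)\,\dd B_t,
\]
where $\theta_1=-c<0$ and $\theta_i=\theta>0$ for $i\ge2$. With $s=u/v$, the
invariant probability is proportional to $s^i/i$, so the mean of $(\theta_i)$ is
$\bar\theta=\theta-(c+\theta)s/|\log(1-s)|$. For $0<|x|<1$,
\[
L^{(i)}|x|=\theta_i|x|,\qquad L^{(i)}|x|^{-1}=(x^2-\theta_i)|x|^{-1}.
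\]
By Theorem \ref{t-eig} with $D$ small, the origin is asymptotically stable in
probability if $\bar\theta<0$, and unstable in probability if $\bar\theta>0$.
\end{exam}

\section{Summary}

The stability criteria of \cite{SX} all follow from the factorization
\eqref{factor} of a Lyapunov function into a nonnegative supermartingale and an
exponential. For the nonlinear and M-matrix criteria the exponent is
nonincreasing. For the principal eigenvalue criterion it tends to $-\infty$ by
the ergodic theorem, and only the mean of $(\beta_i)$ matters.

\end{document}
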